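\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rmax}{r_{\max}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{notterm}[thm]{Notation and Terminology}

\begin{document}

\title{The maximum rank of double binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximum Waring rank of forms of bidegree $(a,b)$ on $\PP^1\times\PP^1$ for all but finitely many pairs $a,b\geq2$, up to an ambiguity of one when $a=b$ is even. Outside these cases the maximum is attained by a monomial. The upper bound comes from a version of Sylvester's theorem that holds on every integral Gorenstein curve.
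\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. The rank of a point with respect to a projective variety is the least number of points of the variety whose span contains it. The rank of a general point is governed by the dimensions of secant varieties. It is known for Veronese varieties \cite{ah} and for all embeddings of $\PP^1\times\PP^1$ by complete linear series \cite{cgg}. Finding the \emph{maximum} rank, sometimes called the little Waring problem, is a different matter, because rank is not semicontinuous. For binary forms the answer follows from Sylvester's theorem, see \cite{cs}.

Blekherman and Teitler \cite{blt} showed that the maximum rank is at most twice the generic rank. For ternary forms of degree $d$, work of Buczy\'nski--Teitler \cite{but} and De Paris \cite{dp1,dp2} places it between $\lfloor (d^2+2d+5)/4\rfloor$ and $\lfloor (d^2+6d+1)/4\rfloor$. Asymptotic results for three-way tensors are in \cite{bm}. On $\PP^1\times\PP^1$, ranks of monomials were studied by Ga{\l}\c{a}zka \cite{gal}, and bidegree $(a,1)$ is the simultaneous Waring problem for two binary forms, for which see \cite{gjm}. In a general bidegree $(a,b)$, the best published upper bound we know is that of \cite{blt}, which is about $\frac23(a+1)(b+1)$.

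Let $\rmax(a,b)$ be the maximum rank in bidegree $(a,b)$, and put
$$m(a,b)=\begin{cases} a(b+2)/2 & \text{if $b$ is even,}\\ a(b+1)/2+2&\text{if $b$ is odd.}\end{cases}$$
We prove (Theorem~\ref{main}) that there is an absolute constant $a_0$ such that
$$\rmax(a,b)=\max\{m(a,b),\,m(b,a)\}$$
whenever $a\geq b\geq2$ and $a\geq\min\{a_0,7b\}$, unless $a=b$ is even. In that case $\rmax(a,b)$ is either this number or one more, and we do not decide which. The finitely many remaining bidegrees are also left open.

To decompose a form, we find an integral apolar curve of about half its bidegree (Lemma~\ref{gcd}) and work on that curve. There a lower bound for the length of apolar schemes gives an \emph{upper} bound for the rank (Propositions~\ref{singular} and~\ref{key}). This settles all forms except those with a very short apolar scheme, which are treated in Section~\ref{short}.

\begin{notterm}\label{notation}
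Let $S=\CC[x,y,z,w]$, where $x,y$ have bidegree $(1,0)$ and $z,w$ have bidegree $(0,1)$. Curves of class $(1,0)$ are \textbf{vertical lines}. They are the fibers of the first projection $\pi$. Curves of class $(0,1)$ are \textbf{horizontal lines}. We write $|W|$ for the length of a finite scheme $W$, and $W:g$ for the scheme with ideal $\I_W:g$.

A \textbf{form of bidegree $(a,b)$} is regarded as a linear functional $F$ on $S_{a,b}$. Its \textbf{rank} $r(F)$ is the least number of evaluations $\ev_p$ of which it is a linear combination. Equivalently, it is the least length of an expression $\sum l_i^a\otimes m_i^b$ for the corresponding tensor in $\operatorname{Sym}^a\CC^2\otimes\operatorname{Sym}^b\CC^2$. We write $r_\Gamma(F)$ when the points must lie off a curve $\Gamma$.

For $g\in S_{s,t}$ let $g\circ F$ be the functional $h\mapsto F(gh)$, and set $I_{s,t}=\{g\in S_{s,t}: g\circ F=0\}$. A scheme $W$ is \textbf{apolar} to $F$ if $F$ vanishes on $H^0(\I_W(a,b))$. Finally, put
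\begin{gather*}
\sigma=\lfloor a/2\rfloor+1,\qquad \tau=\lfloor b/2\rfloor+1,\qquad \epsilon=b+2-2\tau\in\{0,1\},\\
\Phi(s,t)=s(b+2-t)+t(a+2-s).
\end{gather*}
Thus $m(a,b)=a\tau+2\epsilon$ and $\Phi(s,\tau)=a\tau+2\tau+\epsilon s$.
\end{notterm}

\begin{remark}\label{trivial}
We use three elementary facts.
\begin{enumerate}
\item If a reduced curve of class $(p,q)$ is apolar to $F$, then $F$ is a combination of at most $p(b+1)+q(a+1)$ evaluations at points of the curve. The points can be chosen outside any finite set.
\item If $g_1,g_2$ are coprime and $g_1g_2\circ F=0$, then $F=F_1+F_2$ with $g_i\circ F_i=0$, because $(g_1)\cap(g_2)=(g_1g_2)$.
\item If $g\circ F=\sum c_i\ev_{p_i}$ with all $g(p_i)\neq0$, then $g$ annihilates $F-\sum c_ig(p_i)^{-1}\ev_{p_i}$.
\end{enumerate}
\end{remark}

\section{Curves}

Let $X$ be a smooth projective curve of genus $g$, and let $L$ be a line bundle of degree $\ell\geq2g$. In this section we fix a finite set of \emph{forbidden} points, and $r(\cdot)$ counts evaluations at points that are not forbidden. For earlier results on ranks with respect to curves of positive genus, see \cite{bb}.

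A \emph{polar part} $\eta$ is a finite collection of principal parts of local meromorphic sections of $\omega_X\otimes L^{-1}$. It has a pole divisor $Z(\eta)$, and it defines the functional $\langle\eta\rangle(h)=\sum\Res(h\eta)$ on $H^0(L)$. The functionals vanishing on $H^0(L(-Z))$ are exactly the $\langle\eta\rangle$ with $Z(\eta)\leq Z$.

\begin{lemma}\label{exist}
Every functional $F$ on $H^0(L)$ equals $\langle\eta\rangle$ for some $\eta$ with $\deg Z(\eta)\leq\lfloor\ell/2\rfloor+1$.
\end{lemma}

\begin{proof}
Take a nonspecial line bundle $N$ of degree $\lceil\ell/2\rceil-1\geq g-1$. Then $h^0(L\otimes N^{-1})>h^0(N)$, so $F(s\cdot H^0(N))=0$ for some nonzero section $s$ of $L\otimes N^{-1}$. Thus $F$ vanishes on $H^0(L(-\operatorname{div}s))$.
\end{proof}

The next lemma is Terracini's computation, carried out at a nonreduced point of the secant bundle of \cite{schw,bertram}.

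\begin{lemma}\label{smooth}
Let $c=\deg Z(\eta)$. If $2c\geq\ell-2g+1$, then $r(\langle\eta\rangle)\leq\max\{c,\lceil\ell/2\rceil+1\}$.
\end{lemma}

\begin{proof}
We may assume $Z=Z(\eta)\neq0$. Put $j=\max\{0,\lceil\ell/2\rceil+1-c\}$. For $p\in Z$, the bundle $L(-2Z+p)$ has degree $\ell-2c+1\leq2g$. By Clifford's theorem and Riemann--Roch it has at most $j$ independent sections. For a general effective divisor $D$ of degree $j$ we therefore have
\begin{equation}\label{van}
H^0(L(-2Z-D+p))=0\qquad\text{for all }p\in Z.
\end{equation}

At a point $p$ of multiplicity $n$ in $Z$, choose a local coordinate $\zeta$ and a trivialization, and write $\eta=u/P$ with $P=\zeta^n$, $\deg u<n$ and $u(0)\neq0$. Let $u$ and the monic polynomial $P$ vary, and also allow simple poles at the points of $D$. Taking $\langle\cdot\rangle$ gives a holomorphic map $\beta$ from this parameter space to $H^0(L)^*$.

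The variation of $u/P$ is $(\zeta^n\delta u-u\,\delta P)/\zeta^{2n}$. Hence the tangent vectors with $\delta P(0)=0$ at a given $p\in Z$ produce all polar parts with poles bounded by $2Z+D-p$. By \eqref{van}, $d\beta$ is surjective on this hyperplane. So the fiber of $\beta$ through $\eta$ is smooth, and none of the linear functions $\delta P(0)$ vanishes identically on its tangent space.

Choose an arc in the fiber, with parameter $v$, along which they are all nonzero. Each $P$ becomes $\zeta^n+v(\gamma+O(\zeta))+O(v^2)$ with $\gamma\neq0$. For small $v\neq0$ it has $n$ distinct nonzero roots. We obtain a polar part with at most $c+j$ poles, all simple and none forbidden.
\end{proof}

\begin{lemma}\label{link}
If $c=\deg Z(\eta)\leq\lceil\ell/2\rceil+1$, then
$$r(\langle\eta\rangle)\leq\max\{\lceil\ell/2\rceil+1,\ \ell-2g+2-c\}.$$
\end{lemma}

\begin{proof}
We may assume $Z=Z(\eta)\neq0$. By Lemma~\ref{smooth} we may also assume that $N=L\otimes\omega_X^{-1}(-2Z)$ has degree $e=\ell-2g+2-2c\geq2$. Clifford's theorem gives $h^1(N)\leq\max\{0,g-e/2\}$.

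Let $D$ be a general effective divisor of degree $h^1(N)$, so that $H^1(N(D))=0$. Then $L\otimes\omega_X^{-1}$ has a meromorphic section $\psi$, with pole divisor $D'\leq D$, that agrees with $1/\eta$ modulo $2Z$. The principal parts of $1/\psi$ consist of $\eta$ and a polar part $\eta'$ supported away from $Z$. By the residue theorem, $\langle\eta\rangle=\langle-\eta'\rangle$.

The degree of $Z(\eta')$ is $c'=\ell-2g+2-c+\deg D'$. Thus $2c'\geq\ell-2g+2$ and $c'\leq\max\{\ell-2g+2-c,\ \ell/2+1\}$. Now apply Lemma~\ref{smooth} to $\eta'$.
\end{proof}

Our apolar curves may be very singular, so we need the same bound with the arithmetic genus in place of $g$.

\begin{prop}\label{singular}
Let $C$ be an integral projective Gorenstein curve of arithmetic genus $p_a$, with normalization $\nu:X\to C$ and conductor divisor $\Delta$ on $X$. Let $L$ be a line bundle on $C$ of degree $\ell\geq2p_a$, and let $F$ be a functional on $H^0(C,L)$. Then at least one of the following holds:
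\begin{enumerate}
\item $r(F)\leq\lceil\ell/2\rceil+1$;
\item $F$ is the restriction of some $\langle\eta\rangle$ with $Z(\eta)=\Delta+E$, where $E\geq0$, and $r(F)\leq\ell-2p_a+2-\deg E$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume $F\neq0$. Let $g$ be the genus of $X$, and let $\Sigma\subset X$ be the set of points lying over singular or forbidden points. The extensions of $F$ to $H^0(X,L)$ form an affine space $\mathcal A$, whose direction $\Lambda$ is the annihilator of $H^0(C,L)$.

Stratify the polar parts with $\deg Z(\eta)\leq\lfloor\ell/2\rfloor+1$ by the pole order at each point of $\Sigma$ and by the list of the other pole orders. There are finitely many strata, and their images cover $\mathcal A$ by Lemma~\ref{exist}. By generic smoothness there is an $\eta$ with $\langle\eta\rangle\in\mathcal A$ such that the image of the tangent space to its stratum contains $\Lambda$.

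Put $Z=Z(\eta)$ and $c=\deg Z$, and let $M$ be the reduced divisor formed by the points of $Z$ outside $\Sigma$. Tangent vectors to the stratum have poles bounded by $Z+M$. Therefore
\begin{equation}\label{descend}
H^0(X,L(-Z-M))\subset H^0(C,L).
\end{equation}

If $Z\geq\Delta$, then (1) or (2) follows from Lemma~\ref{link}, since $2g-2+\deg\Delta=2p_a-2$. If $Z=M$, then (1) holds. Suppose that neither is the case. By Lemma~\ref{smooth} it suffices to prove $2c\geq\ell-2g+1$.

Let $h=h^0(X,L(-Z-M))$, so that $h\geq\ell-g+1-c-\deg M$. If $h=0$ we are done, so assume $h>0$. Put $\J'=\nu_*\OO_X(-Z-M)$ and $\J=\J'\cap\OO_C$, and let $k$ be the length of $\J'/\J$. Since $Z\not\geq\Delta$, we have $k>0$. By \eqref{descend}, $h^0(\J\otimes L)=h$, and hence $h^1(\J\otimes L)\geq k$. The pairing
$$H^0(\J\otimes L)\times\operatorname{Hom}(\J\otimes L,\omega_C)\to H^0(\omega_C)$$
has no zero divisors, so Hopf's lemma gives $h+k\leq p_a+1$.

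Now $k=p_a-g-n$, where $n$ is the length of $\nu_*\OO_X/(\J'+\OO_C)$. Combining these relations gives
$$\ell-2g\leq c+\deg M+n.$$
Let $Z_s$ be the part of $Z$ over the singular points. Then $n\leq\deg Z_s$, with strict inequality if $Z_s\neq0$, because $\OO_C$ contains the constants. As $Z\neq M$, it follows that $\deg M+n\leq c-1$, which proves the required inequality.
\end{proof}

\section{Apolar Curves}

We return to $\PP^1\times\PP^1$, with $L=\OO(a,b)$. A curve $C$ of class $(s,t)$, where $1\leq s\leq a$ and $1\leq t\leq b$, has $\ell=at+bs\geq 2p_a$ and $\ell-2p_a+2=\Phi(s,t)$. If $C$ is apolar to $F$, then $F$ is a functional on $H^0(C,L)$.

\begin{cor}\label{crude}
If an integral curve of class $(s,t)$ is apolar to $F$, with $1\leq s\leq\sigma$ and $1\leq t\leq\tau$, then $r(F)\leq\Phi(s,t)$.
\end{cor}

\begin{proof}
In this range $\Phi(s,t)\geq\ell/2+s+t$. Apply Proposition~\ref{singular}.
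\end{proof}

Call a subspace of $S_{s,t}$, with $s,t\geq1$, \emph{movable} if its base locus is finite and its general member is integral. By Bertini's theorem, a subspace with finite base locus is movable unless its members are sums of $j\geq2$ members of a pencil. In that case $j$ divides $s$ and $t$, and the dimension is at most $j+1$. So a subspace with finite base locus is movable if its dimension exceeds $\min\{s,t\}+1$, or if $\min\{s,t\}=1$. Any subspace containing a movable one is movable.

\begin{lemma}\label{gcd}
For every $F$ of bidegree $(a,b)$ with $a,b\geq2$, the space $I_{\sigma,\tau}$ is movable.
\end{lemma}

\begin{proof}
Its dimension is at least $(\sigma+1)(\tau+1)-\sigma\tau=\sigma+\tau+1$, so we need only exclude a fixed component. Suppose that an irreducible $g$ of class $(i,j)$ divides all of $I_{\sigma,\tau}$. For each point $p$ of $\{g=0\}$, the functional $\ev_p$ on $S_{\sigma,\tau}$ vanishes on $I_{\sigma,\tau}$. So it equals $u_p\circ F$ for some nonzero $u_p\in S_{a-\sigma,b-\tau}$.

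Suppose that $u_p=g^kv_p$ for all $p$, where $k\geq0$. For $h$ of bidegree $(2\sigma-a+ki,\,2\tau-b+kj)$ we have
$$v_q(p)h(p)=F(g^kv_pv_qh)=v_p(q)h(q).$$
This bidegree is very ample. If $p\neq q$, we may choose $h$ vanishing at $q$ but not at $p$, and so $v_q(p)=0$. Hence $g$ divides every $v_q$. By induction, $u_p$ is divisible by every power of $g$, which is absurd.
\end{proof}

For a finite scheme $W$ and $t\geq0$, write
$$\E_t(W)=\pi_*\I_W(0,t)\cong\bigoplus_{i=1}^{t+1}\OO_{\PP^1}(-e_i),\qquad 0\leq e_1\leq\dots\leq e_{t+1}.$$
This is a subsheaf of $\OO_{\PP^1}^{t+1}$. We also use the next lemma with the two factors exchanged.

\begin{lemma}\label{push}
Let $W$ be a finite scheme.
\begin{enumerate}
\item We have $\sum e_i\leq|W|$. If every vertical line meets $W$ in length at most $t+1$, then equality holds, and $H^1(\I_W(s-1,t))=0$ if and only if $e_{t+1}\leq s$.
\item If every vertical line meets $W$ in length at most $t$, and $e_{t+1}\leq s$, then $\I_W(s,t)$ is globally generated.
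\item If $s,t\geq1$ and $H^1(\I_W(s-1,t-1))=0$, then $H^0(\I_W(s,t))$ is movable.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\E_t(W)$ is the kernel of $\OO^{t+1}\to\pi_*\OO_W(0,t)$, and the cokernel is $R^1\pi_*\I_W(0,t)$. Under the hypothesis of (1) the cokernel vanishes, by Nakayama's lemma. This gives (1).

In (2) we have $R^1\pi_*\I_W(0,t-1)=0$. So $\pi^*\E_t(W)\to\I_W(0,t)$ is onto, by relative Castelnuovo--Mumford regularity, and $\E_t(W)(s)$ is globally generated.

In (3), $\I_W(s,t)$ is $0$-regular with respect to $\OO(1,1)$, hence globally generated. Since $|W|\leq st$, it has at least $s+t+1$ independent sections.
\end{proof}

\begin{prop}\label{key}
Let $1\leq s\leq a$ and $1\leq t\leq b$, suppose that $I_{s,t}$ is movable, and let $\Gamma$ be any curve. Then there is an integer $n\geq0$ such that
$$r_\Gamma(F)\leq\max\left\{\left\lceil\frac{at+bs}2\right\rceil+1,\ \Phi(s,t)-n\right\}$$
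and with the following property: if $n<s+t+\max\{s,t\}$, then $F$ has an apolar scheme of length $n$ lying on an integral curve of class $(s,t)$.
\end{prop}

\begin{proof}
Let $\J$ be the base ideal of $I_{s,t}$, and let $C$ be a general member. Then $C$ is integral, is not contained in $\Gamma$, and is smooth away from the base points. At each base point $p$ its equation lies outside $\mathfrak m_p\J_p$.

Apply Proposition~\ref{singular}, with the points of $C\cap\Gamma$ forbidden. In case (1), take $n$ large. In case (2), take $n=\deg E$. By symmetry, it remains to construct the apolar scheme when $n<s+2t$.

For $p\in C$, write $\OO=\OO_{C,p}$ and let $\theta$ generate $\omega_C\otimes L^{-1}$ at $p$. Choose a rational function $u$ such that $u\theta$ has the principal parts $\eta$ at the points over $p$. The pole divisor of $u$ over $p$ is the corresponding part of $E$. Define a finite scheme $W\subset C$ by the ideals
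$$I=\{h\in\OO: hu\in\OO\}.$$
The residues of a section of $\omega_C$ at the points over $p$ sum to zero, so $W$ is apolar to $F$. Since $\OO$ is Gorenstein, $I^{-1}=\OO+\OO u$. Hence $\omega_W\cong I^{-1}/\OO$ is cyclic. Thus $W$ is Gorenstein of codimension two in the surface, and so it is a local complete intersection.

Let $Y\subset C$ be defined by the ideal $\nu_*\OO_X(-\Delta-E)$, so that $W\subset Y$. There is an exact sequence
$$0\to\OO_{\PP^1\times\PP^1}(0,-1)\to\I_Y(s,t-1)\to\nu_*\bigl(\omega_X\otimes\OO_X(2,1)(-E)\bigr)\to0.$$
Since $\deg\OO_X(2,1)=s+2t>n$, we get $H^1(\I_Y(s,t-1))=0$, and therefore $H^1(\I_W(s,t-1))=0$. Horizontal lines meet $W\subset C$ in length at most $s$. By Lemma~\ref{push}(1),(2) for the second projection, $\I_W(s,t)$ is globally generated. Its sections lie in $I_{s,t}$, so $\I_W\subset\J$.

At a singular point $p$ of $C$ lying on $W$, the equation of $C$ is therefore outside $\mathfrak m_p\I_W$. So it is one of two local generators of $\I_W$. Thus at every point $I=(f)$ is principal, and $\OO+\OO u=f^{-1}\OO$. Pulling back to $X$ shows that $\operatorname{div}f$ is the part of $E$ over $p$. Hence $|W|=\deg E=n$.
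\end{proof}

\section{Short Apolar Schemes}\label{short}

By a \emph{distribution} we mean a functional $\varphi$ on the sections of a line bundle over some finite scheme. Its \emph{support} $W$ is the smallest scheme on which it is defined. Locally $\OO_W^*=\OO\cdot\varphi$, and $g\varphi$ has support $W:g$. An apolar finite scheme with no proper apolar subscheme is the support of a distribution inducing $F$.

\begin{lemma}\label{cat}
Suppose that $F$ is induced by a distribution with support $W$, and that $H^1(\I_W(s,t))=H^1(\I_W(a-s,b-t))=0$, where $0\leq s\leq a$ and $0\leq t\leq b$. Then every finite scheme apolar to $F$ has length at least $|W|$.
\end{lemma}

\begin{proof}
The pairing $(f,g)\mapsto F(fg)$ on $S_{s,t}\times S_{a-s,b-t}$ is pulled back by surjections from a perfect pairing on $\OO_W$. So it has rank $|W|$. Its rank is at most the length of any apolar scheme.
\end{proof}

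For a vertical line $V=\{l=0\}$, call $|W\cap V|$ and $|(W:l)\cap V|$ the \emph{first} and \emph{second layers} of $W$ along $V$. The second is at most the first, and their sum is $|W\cap2V|$. We begin with schemes that lie almost entirely on a double line.

\begin{prop}\label{double}
For every $c$ there is a constant $K$ with the following property. Let $a\geq K$, and let $F$ of bidegree $(a,b)$ be induced by a distribution $\varphi$ with support $W$. Suppose that
\begin{enumerate}
\item $|W|\leq b+c$, and $|W\cap2V|\geq b-c$ for some vertical line $V$;
\item along vertical lines, all first layers of $W$ are at most $b/2+1$ and all second layers are at most $t$, where $0\leq t\leq b/2$.
\end{enumerate}
Then $r_\Gamma(F)\leq at+K$ for every curve $\Gamma$ with no vertical component.
\end{prop}

\begin{proof}
All implied constants depend only on $c$. Suppose first that $b$ is bounded. Let $P$ be the product of the equations of the vertical lines meeting $W$. By Lemma~\ref{push}(2), $\I_{W:P}(|W|,t)$ is globally generated. For a general section $G$, the curve $PG$ is reduced, is apolar to $F$, and shares no component with $\Gamma$. It has class $(O(1),t)$, so Remark~\ref{trivial}(1) gives the result.

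Now suppose that $b$ is large. Write $V=\{x=0\}$, $R=W:x$ and $t_1=|R\cap V|$. Then $b/2-c-1\leq t_1\leq t$ and $|R|\leq t_1+2c$. We first subtract a few points of $V$ so that the two layers along $V$ become equal.

At each $p\in W\cap V$, choose $f\in\I_{R,p}$ whose restriction to $V$ generates the ideal of $R\cap V$. Then $f\varphi$ is killed by $x$, so it is a distribution on $V$. Distributions on $V$ supported at $p$ form a divisible $\OO_{V,p}$-module. Hence there is a distribution $\psi$ on $V$, concentrated at these points, with $f^2\psi=f^2\varphi$ at each of them.

Let $T$ consist of $b+1-2t_1=O(1)$ general points of $V$. The divisor $2(R\cap V)+T$ on $V$ has degree $b+1$. So, as a functional on $S_{a,b}$, we have $\psi=\psi'+F_T$, where $\psi'$ is a distribution on $2(R\cap V)$ and $F_T$ is a combination of evaluations on $T$. Thus $F_1=F-F_T$ is induced by $\varphi_1=\varphi-\psi+\psi'$. Let $W_1$ be its support.

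We have $x\varphi_1=x\varphi$, so $W_1:x=R$. At each $p\in W\cap V$, the distribution $f\varphi_1$ is killed by $x$ and by $f$, hence by $\I_R$. Since $x\varphi_1$ generates $\OO_R^*$, we get $f\varphi_1=hx\varphi_1$ for some local function $h$. Therefore $f-hx\in\I_{W_1}$, and $W_1\cap V=R\cap V$. Both layers of $W_1$ along $V$ now equal $t_1$, and $2t_1\leq|W_1|\leq2t_1+2c$.

The other vertical lines meet $W_1$ in length at most $2c\leq t_1$. The bundle $\E_{t_1-1}(W_1)$ lies in $x^2\OO^{t_1}$, so all its $e_i$ are at least $2$. Their sum is $|W_1|$, so they are all at most $s=2c+2$. Hence $H^1(\I_{W_1}(s-1,t_1-1))=0$. By Lemma~\ref{push}(3), the space $I_{s,t_1}$ of $F_1$ is movable. By Lemma~\ref{cat}, every scheme apolar to $F_1$ has length at least $2t_1$. Proposition~\ref{key} therefore applies with $n\geq 2t_1$, and for large $a$ it gives
$$r_\Gamma(F_1)\leq\max\left\{\left\lceil\frac{at_1+bs}2\right\rceil+1,\ at_1+(b+2-2t_1)s\right\}\leq at+O(1).\qedhere$$
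\end{proof}

For a finite scheme $W$, let $d_v$ and $d_h$ be the maxima of $|W\cap2V|$ over vertical and horizontal lines $V$, respectively. When neither is close to its critical value, a rough estimate is enough.

\begin{prop}\label{far}
Let $a\geq b$, and let $W$ be apolar to $F$ with
$$|W|<\sigma+2\tau,\qquad d_v\leq2\tau-1600,\qquad d_h\leq2\sigma-1600.$$
Then $r(F)\leq a\tau$.
\end{prop}

\begin{proof}
Put $\lambda=|W|$. The hypotheses give $\sigma\geq\tau\geq800$ and $\lambda<3\sigma$. Set
$$i=\lfloor(2\sigma-d_h)/8\rfloor,\quad j=\lfloor(2\tau-d_v)/8\rfloor,\quad s=\sigma-i\geq\tfrac34\sigma,\quad t=\tau-j\geq\tfrac34\tau.$$
Then $i,j\geq200$. A double vertical line meets a double horizontal line in length $4$, so $d_v+d_h\leq\lambda+4$. Hence $i+j\geq\sigma/8-3$, and $2ij\geq25\sigma-600$.

We claim that the fixed part $g$ of $H^0(\I_W(s,t))$ is reduced.

Suppose that it contains a double vertical line, say $x^2$. At most $\lambda/(s+1)<4$ summands of $\E_t(W)$ have degree less than $-s$, and the others lie in $x^2\OO^{t+1}$. So the module $N=\OO^{t+1}/\E_t(W)$ has $\operatorname{length}(N/x^2N)\geq2(t-2)$. This length equals that of the $x^2$-torsion of $N$, and $N\subset\pi_*\OO_W$. Hence $d_v\geq2t-4$. This gives $8j\leq2j+4$, which is false.

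If $g$ contains a double horizontal line, the same argument gives $d_h\geq2s-2\lambda/(t+1)$. Hence $i\leq\lambda/(3t)<1+\sigma/\tau$. As $i\geq200$, we get $\sigma>199\tau$. Then $d_h\leq\lambda<1.02\,\sigma$, so $i\geq\sigma/9>1+\sigma/\tau$, a contradiction.

Twice any other irreducible curve has class at least $(2,2)$. If it were fixed, we would have $\lambda\geq2s+2t\geq\frac32(\sigma+\tau)\geq\sigma+2\tau$. This proves the claim.

Let $g$ have class $(p,q)$. Then $\lambda\geq p(t+1)+q(s+1)-pq$, so $p(t+1)$ and $q(s+1)$ are both at most $\lambda$. Hence $p(b+1)+q(a+1)\leq6\lambda<18\sigma$. The moving part has dimension at least $(s+1)(t+1)-\lambda>\max\{s,t\}+1$. So both entries of its class are positive, and it is movable.

The function $\Phi$ is nondecreasing in each variable on $[0,\sigma]\times[0,\tau]$. Put $N_0=(a+2)(b+2)/2$. Remark~\ref{trivial} and Corollary~\ref{crude} give
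$$r(F)\leq\Phi(s,t)+18\sigma\leq N_0-2ij+18\sigma\leq N_0-7\sigma+600.$$
On the other hand $a\tau\geq N_0-3\sigma-1$, which is larger.
\end{proof}

\section{Maximum Rank}

The lower bound comes from a monomial. Such ranks are studied in \cite{gal}, and the use of reducedness to bound them goes back to \cite{ccg}. We include a direct proof of the case we need.

\begin{prop}\label{lower}
For $a,b\geq2$, the monomial $xy^{a-1}z^{\tau-1}w^{b-\tau+1}$ has rank at least $m(a,b)$.
\end{prop}

\begin{proof}
Let $A_0=\CC[x,z]/(x^2,z^\tau)$, and let $\theta_0$ take the coefficient of $xz^{\tau-1}$. Up to a scalar, our form is $F(h)=\theta_0(h(x,1,z,1))$. Suppose that $F=\sum_{k=1}^rc_k\ev_{p_k}$ with all $c_k\neq0$.

Map $S$ to $A=A_0\times\CC^r$ by $h\mapsto(h(x,1,z,1),(h(p_k))_k)$, and put $\theta(\alpha,\beta)=\theta_0(\alpha)-\sum c_k\beta_k$. The pairing $\theta(fg)$ on $A$ is perfect, and $\theta$ vanishes on $S_{a,b}$. For general $u\in\CC$, the elements $\xi=x-uy$ and $\zeta=z-uw$ are units of $A$. Define subspaces of $A$ by
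$$U_{i,j}=S_{i,j}\,\xi^{-i}\zeta^{-j},\qquad U'_{i,j}=S_{a-i,b-j}\,\xi^i\zeta^j.$$
The $U_{i,j}$ increase with $i$ and $j$, and $U_{i,j}$ is orthogonal to $U'_{i,j}$. Since $S_{1,\tau-1}$ maps onto $A_0$, both $U_{1,\tau-1}$ and $U'_{a-1,\tau-1+\epsilon}$ have dimension $2\tau$.

For $1\leq i\leq a-2$, the dimension of $U_{i+1,\tau-1}/U_{i,\tau-1}$ is at least the rank of the pairing $\theta(fg/\xi)$ on $S_{i+1,\tau-1}\times S_{a-i,b-\tau+1}$. Regard this pairing as a function of $u$. The part coming from $\CC^r$ has at most a simple pole at $u=0$. The part coming from $A_0$ has a double pole, whose coefficient $-\theta_0(xfg)$ has rank $\tau$. So for general $u$ the rank is at least $\tau$.

If $\epsilon=1$, the same argument applies to the step from $U_{a-1,\tau-1}$ to $U_{a-1,\tau}$. The pairing $\theta(fg/\zeta)$ has a pole of order $\tau\geq2$, whose leading coefficient $-\theta_0(z^{\tau-1}fg)$ has rank $2$. In both cases,
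$$2\tau+r\geq\dim U_{a-1,\tau-1+\epsilon}+\dim U'_{a-1,\tau-1+\epsilon}\geq 2\tau+(a-2)\tau+2\epsilon+2\tau,$$
so $r\geq a\tau+2\epsilon$.
\end{proof}

\begin{thm}\label{main}
There is an absolute constant $a_0$ with the following property. Let $a\geq b\geq2$ and $a\geq\min\{a_0,7b\}$, and put $M=\max\{m(a,b),m(b,a)\}$. Then $\rmax(a,b)=M$, unless $a=b$ is even. If $a=b$ is even, then $\rmax(a,b)\in\{M,M+1\}$.
\end{thm}

\begin{proof}
Proposition~\ref{lower}, applied in both orders, gives $\rmax(a,b)\geq M$. Put
$$M'=\max\{M,\ \lceil(a\tau+b\sigma)/2\rceil+1\}.$$
If $a$ or $b$ is odd, then $a\tau+b\sigma\leq m(a,b)+m(b,a)-2$. If both are even, then $a\tau+b\sigma=2M-(a-b)$. So $M'=M$, except that $M'=M+1$ when $a=b$ is even. We assume that $r(F)>M'$ and derive a contradiction.

\smallskip
\emph{Step 1: a short apolar scheme.} Call a finite apolar scheme \emph{admissible} if it meets vertical lines in length at most $\tau$ and horizontal lines in length at most $\sigma$.

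Suppose that $I_{s,\tau}$ is movable, where $1\leq s\leq\sigma$. In Proposition~\ref{key} we must have $\Phi(s,\tau)-n>m(a,b)$, that is, $n<2\tau+\epsilon(s-2)$. So there is an admissible scheme of length $n$. By Lemma~\ref{gcd} this applies with $s=\sigma$.

Let $W$ be an admissible scheme of least length $\lambda$. It is the support of a distribution inducing $F$, and we have shown that
\begin{equation}\label{star}
I_{s,\tau}\text{ movable and }1\leq s\leq\sigma\quad\Longrightarrow\quad\lambda<2\tau+\epsilon(s-2).
\end{equation}
In particular $\lambda<\sigma+2\tau$.

Write $\E_{\tau-1}(W)=\bigoplus_{i=1}^\tau\OO(-e_i)$ with $e_1\leq\dots\leq e_\tau$, so that $\sum e_i=\lambda$. Put $U=\bigoplus_{i<\tau}\OO(-e_i)$ and $\mu=\lambda-e_\tau$. We claim that
\begin{equation}\label{mu}
\mu\leq2\tau-3.
\end{equation}
Otherwise $e_\tau\geq2$ and $\lambda\geq2\tau+e_\tau-2$. Then \eqref{star} with $s=\sigma$ forces $\epsilon=1$ and $e_\tau<\sigma$. By Lemma~\ref{push}(1),(3), the space $I_{e_\tau,\tau}$ is movable, and \eqref{star} with $s=e_\tau$ gives a contradiction.

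By \eqref{mu}, $e_1\leq1$. So no form of degree at least $2$ in $x,y$ divides all the sections of all twists of $U$. In particular, every second layer of $W$ along a vertical line is at most $\tau-1$.

\smallskip
\emph{Step 2: the case $a\geq7b$.} Put $s=2\tau-2$, so that $e_{\tau-1}<s\leq b$. Let the fixed part $g$ of $H^0(\I_W(s,\tau-1))$ have class $(j,k)$. Then $j\leq1$, and $k\leq1$ because $U$ has rank $\tau-1$. So $g$ is reduced.

If $\tau-1-k=0$, then $g$ itself is apolar to $F$, and $r(F)\leq a+b+2\leq a\tau$. Otherwise the moving part, which has dimension at least $2\tau-2$, is movable. By Remark~\ref{trivial} and Corollary~\ref{crude},
\begin{align*}
r(F)&\leq j(b+1)+k(a+1)+(a+2)(\tau-1-k)+(\epsilon+2+2k)s\\
&\leq a(\tau-1)+7b\leq a\tau.
\end{align*}
This is a contradiction. From now on we assume that $a$ is large, and we put $c=1600$.

\smallskip
\emph{Step 3: the case $d_v>2\tau-c$.} This step uses that $a$ is large, but not that $a\geq b$. We show that $r(F)\leq a(\tau-1)+O(1)$, which contradicts $r(F)>a\tau$. Let $V$ be a vertical line with $|W\cap2V|=d_v$.

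If $\epsilon=0$, then $\lambda<2\tau=b+2$, and Proposition~\ref{double} applies with $t=\tau-1$. So let $\epsilon=1$.

The space $H^0(\E_{\tau-1}(W)(1))$ lies in the kernel of the surjection $S_{1,\tau-1}\to\OO_{W\cap2V}$. Hence $\sum\max\{0,2-e_i\}\leq2\tau-d_v<c$. By \eqref{mu} we have $\sum_{i<\tau}(e_i-2)<0$, and so $e_{\tau-1}<c+2$. The generic fiber of $U$ is a hyperplane in the space of binary forms of degree $\tau-1$ over the field $\CC(x/y)$. There are two cases.

(a) \emph{The hyperplane has no common zero.} Then its multiples by $z$ and $w$ span all forms of degree $\tau$. Indeed, a nonzero functional killing these multiples is annihilated by a linear form, so it is an evaluation. Thus $\E_\tau(W)(c+2)$ is generically generated by global sections, and all its summands have nonnegative degree.

By Lemma~\ref{push}(2), $\I_W(c+3,\tau)$ is globally generated, and it has at least $2\tau+2$ independent sections. So $I_{c+3,\tau}$ is movable, and \eqref{star} gives $\lambda\leq2\tau+c$. Proposition~\ref{double} again applies with $t=\tau-1$.

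(b) \emph{The hyperplane has a common zero.} This zero defines an irreducible curve $\Gamma=\{g=0\}$ of class $(j,1)$, with $j\leq1$. Put $W'=W:g$. The subbundle $U$ consists of the elements of $\E_{\tau-1}(W)$ divisible by $g$, so $U\cong\E_{\tau-2}(W')(-j)$.

Let $P$ be the product of the equations of the vertical lines meeting $W'$ in length at least $\tau-1$. Then $P$ divides all sections of all twists of $U$, so $\deg P\leq1$. Moreover, $W':P$ meets every vertical line in length at most $\tau-2$, since otherwise the square of a vertical line would divide these sections. So the second layers of $W'$ are at most $\tau-2$, and Lemma~\ref{push}(1) gives
$$\mu=(j+\deg P)(\tau-1)+|W':P|.$$
Since $|W'|\leq|W':P|+\tau\deg P$, we obtain
$$|W'|\leq2\tau-2-j(\tau-1).$$
Also $|W'\cap2V|\geq d_v-2$, because $|\Gamma\cap2V|=2$. Comparing these two inequalities shows that $\tau\leq c+1$ if $j=1$. Hence $jb=O(1)$.

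The form $g\circ F$ has bidegree $(a-j,b-1)$ and is induced by a distribution with support $W'$. Proposition~\ref{double}, with $t=\tau-2$, gives $r_\Gamma(g\circ F)\leq a(\tau-2)+O(1)$. By Remark~\ref{trivial}(3) and (1),
$$r(F)\leq r_\Gamma(g\circ F)+(a+1)+j(b+1)\leq a(\tau-1)+O(1).$$

\smallskip
\emph{Step 4: the remaining cases.} Suppose that $d_h>2\sigma-c$. Then $2\sigma-c<\lambda<\sigma+2\tau$, so $b$ is also large. The definition of $W$ is symmetric in the two factors, and Steps 1 and 3 do not use $a\geq b$. So they apply with the factors exchanged, and they give a contradiction.

We are left with $d_v\leq2\tau-c$ and $d_h\leq2\sigma-c$. Here Proposition~\ref{far} gives $r(F)\leq a\tau\leq M$, the final contradiction.
\end{proof}

\begin{ex}
We have $\rmax(a,2)=2a$ for $a\geq14$, $\rmax(a,3)=2a+2$ for $a\geq21$, and $\rmax(a,4)=3a$ for $a\geq28$. For large odd $a$, $\rmax(a,a)=a(a+1)/2+2$. If $a$ is large and even and $3\leq b<a$ is odd, the formula changes at $a=2b-4$: the maximum is $b(a+2)/2$ for $a\leq2b-4$, and $a(b+1)/2+2$ for $a\geq2b-4$.
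\end{ex}

The constant $a_0$ is effective, but we have not tried to make it small. The ambiguity for even $a=b$ comes only from the term $\lceil\ell/2\rceil+1$ in Proposition~\ref{singular}.

\begin{question}
Is $\rmax(a,b)=\max\{m(a,b),m(b,a)\}$ for all $a,b\geq2$?
\end{question}

\end{document}
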